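\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{cons}[prop]{Construction}

\def\Val{\mathrm{Val}}
\def\Gal{\mathrm{Gal}}
\def\Supp{\mathrm{Supp}}
\def\Sing{\mathrm{Sing}}
\def\Tot{\mathrm{Tot}}
\def\PGL{\mathrm{PGL}}
\def\cO{\mathcal{O}}
\def\bP{\mathbb{P}}

\title{Simultaneous resolution away from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite separable extension of function fields of dimension at least two is induced by a finite morphism of normal projective varieties which is \'etale away from one point. In characteristic $0$ each of the two varieties can be taken smooth away from one point. Simultaneous resolution of singularities is false in general, so this is the best possible result. The proof rests on a theorem about valuations: for any finite Galois extension of any field $K$, the valuation rings of $K$ which do not split completely intersect in a ring with fraction field $K$. We give applications to finite group actions and to discriminant avoidance.
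\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The simultaneous resolution problem asks whether a finite extension of function fields $L/K$ can be represented by a finite morphism between smooth projective varieties. Abhyankar showed in \cite{Abh56} that the answer is negative, already for cyclic covers of surfaces. The standard substitute in characteristic $0$ goes back to Jung: one chooses a smooth model of $K$ on which the branch divisor has normal crossings. The resulting cover is branched in codimension $1$ and in general has quotient singularities in codimension $2$.

In this paper we determine how far the branch locus and the singular locus can be reduced in every dimension. We use the following terminology.

\begin{defi}
Let $k$ be a field. A function field of dimension $n$ is a finitely generated extension $K/k$ of transcendence degree $n$. A model of $K$ is a projective $k$-variety $X$ with function field $K$. If $X$ is normal, $L/K$ is a finite separable extension, and $\pi: Y \to X$ is the normalization of $X$ in $L$, then the branch locus of $L$ on $X$ is the image of the set where $\pi$ is not \'etale.
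\end{defi}

We prove three kinds of results. First, we show that in dimension $\geq 2$ the branch locus can be reduced to one point, and that in characteristic $0$ the same point can absorb all the singularities. Second, we prove a theorem on intersections of valuation rings which holds for every field and which is the source of the geometric statement. Third, we show that the discriminant of a torsor can be avoided, up to one point, without changing the function field of the base.

\subsection{Overview of goals and motivation}

Abhyankar's examples leave open the following question.

\begin{ques} \label{ques:main}
Let $L/K$ be a finite separable extension of function fields of dimension $n \geq 2$. As $Y \to X$ ranges over the finite morphisms of normal models which induce $L/K$:
\begin{enumerate}
\item how small can the singular loci of $X$ and $Y$ be?
\item how small can the branch locus be?
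\end{enumerate}
\end{ques}

There are reasons to expect that both loci must be large. If we multiply one of Abhyankar's surfaces by a variety of dimension $n-2$, then singularities persist in codimension $2$ on every blow-up (Example \ref{exam:abhyankar}). So one must also contract. Any divisor can be made contractible by blowing up a sufficiently ample divisor inside it. But if we do this to the branch divisor, then the new exceptional divisor will in general be a branch divisor too.

Suppose that $L/K$ is Galois with group $G$. If the branch locus is finite, then $G$ acts freely along some ample divisor. Thus our main task is to find a very positive divisor along which $G$ acts freely. A general hyperplane section of a model of $L$ can be separated from its translates by blowing up subschemes of codimension $2$, but this destroys its positivity. Instead we use $m$ general hyperplane sections at once, and we separate each of them only from its own translates. The forms of degree comparable to $m$ make up a space of dimension comparable to $m^{n}$. Vanishing along all the subschemes of codimension $2$ imposes only $O(m \cdot m^{n-2})$ conditions on them. For large $m$ the positivity survives.

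\subsection{Main results}

\subsubsection{Covers with one branch point}

Our first theorem answers Question \ref{ques:main}.(2) over every field and Question \ref{ques:main}.(1) in characteristic $0$.

\begin{theo} \label{theo:main}
Let $k$ be a field and let $L/K$ be a finite separable extension of function fields of dimension $n \geq 2$ over $k$. There is a normal model $X$ of $K$ and a closed point $p \in X$ such that the normalization $\pi: Y \to X$ of $X$ in $L$ has the following properties:
\begin{enumerate}
\item $\pi$ is \'etale over $X \setminus \{p\}$;
\item $\pi^{-1}(p)$ consists of one point $q$;
\item if $k$ has characteristic $0$, then $X \setminus \{p\}$ and $Y \setminus \{q\}$ are smooth.
\end{enumerate}
Given any model $X_{0}$ of $K$, we may also require that the birational map $X \dashrightarrow X_{0}$ be a morphism on $X \setminus \{p\}$.
\end{theo}

\begin{rema}
In every dimension $n \geq 2$ the exceptional point is necessary, both in (1) and in (3). In general it is not a mild singularity. See Section \ref{sect:examples}. Wild ramification is allowed in (1) and (2). However, our proof of (3) uses resolution of singularities, and we do not prove (3) in positive characteristic.
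\end{rema}

Taking $K$ to be a field of invariants, we obtain:

\begin{coro} \label{coro:actions}
Every faithful action of a finite group $G$ on a variety of dimension $\geq 2$ is equivariantly birational to an action on a normal projective variety $Y$ which fixes a point $q$ and is free on $Y \setminus \{q\}$. In characteristic $0$ we may take $Y \setminus \{q\}$ to be smooth.
\end{coro}

Taking $K$ to be generated by a separating transcendence basis, we obtain:

\begin{coro} \label{coro:rational}
Over a perfect field, every variety of dimension $\geq 2$ is birational to a finite cover of a normal projective rational variety which is \'etale away from one point.
\end{coro}

\subsubsection{Intersections of valuation rings}

Let $L/K$ be a finite Galois extension of fields. A valuation of $K$ splits completely in $L$ if it has $[L:K]$ distinct extensions to $L$. We allow Krull valuations of any rank and residue characteristic.

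\begin{theo} \label{theo:valuations}
Let $K$ be any field and let $L/K$ be a finite Galois extension. Let $H$ be the intersection of all valuation rings of $K$ which do not split completely in $L$. Then $K$ is the fraction field of $H$.
\end{theo}

In other words, $K$ is generated by elements all of whose poles split completely in $L$. In particular a function field of positive dimension contains a transcendental element $t$ such that every valuation with $v(t) > 0$ splits completely.

\subsubsection{Discriminant avoidance}

Theorem \ref{theo:main} extends from finite groups to linear algebraic groups.

\begin{theo} \label{theo:torsors}
Let $k$ be an algebraically closed field of characteristic $0$, let $\Gamma$ be a linear algebraic group over $k$, and let $K$ be a function field of dimension $n \geq 2$. Let $\mathcal{T}$ be a $\Gamma$-torsor over $K$.
\begin{enumerate}
\item There is a normal model $X$ of $K$ and a point $p \in X$ such that $X \setminus \{p\}$ is smooth and $\mathcal{T}$ extends to a $\Gamma$-torsor over $X \setminus \{p\}$.
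\item There is a transcendental element $t \in K$ and a smooth projective geometrically connected variety over $k(t)$ with function field $K$ over which $\mathcal{T}$ extends.
\end{enumerate}
\end{theo}

For example, every conic bundle with a base of dimension $\geq 2$ is birational to one with no degenerate fibers, over a smooth base which is the complement of a point in a projective variety.

\subsection{Relations with other work}

\subsubsection{Simultaneous resolution and branch loci}

After \cite{Abh56}, attention turned to the weak form of simultaneous resolution in which only $Y$ is required to be smooth. In characteristic $0$ Cutkosky proved a local version along a valuation (\cite{Cut00}) and showed that the global version fails for non-Galois extensions (\cite{Cut03}). We do not know of a place where Question \ref{ques:main} is recorded in the form above, nor of an earlier general construction which makes the singular loci smaller than codimension $2$.

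The purity theorems of Zariski-Nagata and Grothendieck (\cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}) bound the dimension of the branch locus from below when the base has mild singularities. Theorem \ref{theo:main} shows that these bounds have no birational counterpart. Similarly, the fixed points of abelian groups on smooth models are birational invariants (\cite{RY00}), and Corollary \ref{coro:actions} shows that all of them can be concentrated in one singular point. In positive characteristic Kedlaya showed that a projective variety admits a finite map to $\bP^{n}$ which is \'etale away from a hyperplane (\cite{Ked05}). There one chooses the field extension, whereas here the extension is given and we choose the model.

\subsubsection{Holomorphy rings}

The closest precedent for Theorem \ref{theo:valuations} is due to Gilmer and Roquette (\cite{Gil69}, \cite{Roq73}; see \cite{Olb15} for a geometric account). Let $R$ be an intersection of valuation rings of $K$, and suppose that some non-constant monic polynomial over $R$ has no root in any of their residue fields. Then $R$ is a Pr\"ufer domain with fraction field $K$. The elements of $R$ are constructed from the reciprocals of the values of the polynomial. Theorem \ref{theo:valuations} needs no integral polynomial, and it allows ramified and partially split valuations. In this generality the Pr\"ufer property fails (Example \ref{exam:prufer}).

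\subsubsection{Discriminant avoidance}

The Godeaux-Serre construction (\cite{Ser58}) gives free actions of any finite group on smooth projective varieties. De Jong and Starr (\cite{dJS10}) used a related construction to realize a torsor under a reductive group as a specialization of torsors over projective bases. Their method changes the function field of the base. Theorem \ref{theo:torsors} keeps it fixed.

Finally, the idea of gaining positivity from many general pieces is familiar from the smoothing of combs in \cite{KMM92}. We use it for divisors, and a count of linear conditions takes the place of deformation theory.

\section{Preliminaries}

A variety is an integral separated scheme of finite type over a field $k$. Group actions on varieties are $k$-linear.

\subsection{Spaces of valuations} \label{sect:valuations}

We refer to \cite[Chapter VI]{ZS60} for the basic theory of valuations. We identify a valuation $v$ with its valuation ring $\cO_{v}$, and we include the trivial valuation. The set of all valuations of a field $K$ is denoted by $\Val(K)$, and the subset of valuations trivial on a subfield $k$ is denoted by $\Val(K/k)$.

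We give $\Val(K)$ the constructible topology, which is induced from the product topology on the set $\{0,1\}^{K}$ of subsets of $K$. Being a valuation ring is a closed condition, so $\Val(K)$ is compact. For every $f \in K$ the set $\{ v \mid f \in \cO_{v} \}$ is open and closed. In particular $\Val(K/k)$ is closed.

\begin{defi}
Let $L/K$ be a finite Galois extension with group $G$. We say that $w \in \Val(L)$ is free if no element $g \neq 1$ of $G$ satisfies $g\cO_{w} = \cO_{w}$. We set
\begin{equation*}
\widetilde{H}(L/K) = \bigcap_{w \textrm{ not free}} \cO_{w}.
\end{equation*}
\end{defi}

The non-free valuations form a closed, hence compact, subset of $\Val(L)$. Since $G$ acts transitively on the extensions of a valuation $v$ of $K$, these extensions are free exactly when $v$ splits completely. Thus $\widetilde{H}(L/K)$ is a $G$-stable subring of $L$ whose intersection with $K$ is the ring $H$ of Theorem \ref{theo:valuations}.

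\begin{lemm} \label{lemm:norms}
Let $F'/F$ be a Galois extension, possibly infinite, and let $R \subset F'$ be a Galois-stable subring with fraction field $F'$. Then $R \cap F$ has fraction field $F$.
\end{lemm}

\begin{proof}
Write $x \in F$ as $r_{1}/r_{2}$ with $r_{1}, r_{2} \in R$. Let $r$ be the product of the distinct conjugates of $r_{2}$. Then $r$ and $xr$ both lie in $R \cap F$.
\end{proof}

\subsection{Valuations of sections}

Let $Y$ be a model of a function field $L$. Every $w \in \Val(L/k)$ has a center on $Y$, and every point of $Y$ is the center of some $w$. Let $M$ be a line bundle on $Y$ and let $s$ be a non-zero global section. We define $w(s) = w(s/\epsilon)$, where $\epsilon$ generates $M$ at the center $y$ of $w$. Then $w(s) \geq 0$, with strict inequality exactly when $s$ vanishes at $y$. The value $w(s)$ is additive under products of sections.

\begin{lemm} \label{lemm:invariance}
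Suppose that a finite group $G$ acts on $Y$ and that $M$ is $G$-linearized. If $g \in G$ satisfies $g\cO_{w} = \cO_{w}$, then $w(gs) = w(s)$ for every non-zero section $s$ of $M$.
\end{lemm}

\begin{proof}
The element $g$ induces an order-preserving automorphism of the value group $L^{\times}/\cO_{w}^{\times}$. This automorphism has finite order, so it is the identity. Moreover $g$ fixes the center $y$, so $g\epsilon$ also generates $M$ at $y$. Hence $w(gs) = w(g(s/\epsilon)) = w(s/\epsilon)$.
\end{proof}

\subsection{Branch loci} \label{sect:branch}

Let $L/K$ be a finite separable extension of function fields. Let $X$ be a normal model of $K$, let $\pi: Y \to X$ be its normalization in $L$, and let $B \subsetneq X$ be the branch locus. We will use three standard facts (\cite[Expos\'es I and V]{SGA1}).
\begin{itemize}
\item If $U$ is a normal variety with a birational morphism $U \to X \setminus B$, then $U \times_{X} Y$ is the normalization of $U$ in $L$. In particular this normalization is \'etale over $U$.
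\item $B$ is contained in the branch locus of the Galois closure of $L/K$.
\item If $L/K$ is Galois and a point $y$ of the scheme $Y$ has trivial stabilizer, then $\pi$ is \'etale at $y$.
\end{itemize}

\section{Functions with split poles}

In this section we prove Theorem \ref{theo:valuations}. The essential case is that of a function field over an infinite field.

\subsection{General hyperplane sections}

\begin{lemm} \label{lemm:sections}
Let $k$ be an infinite field and let $Y$ be a projective variety of dimension $n \geq 1$ with a faithful action of a finite group $G$. Let $M$ be a very ample $G$-linearized line bundle on $Y$. There are constants $C, d_{0}$ and an infinite sequence $s_{1}, s_{2}, \ldots$ of non-zero sections of $M$ with the following properties.
\begin{enumerate}
\item At most $n$ of the sections $s_{i}$ vanish at any point of $Y$.
\item For every $i$ and every $g \neq 1$, the subscheme $Z_{i,g} \subset Y$ defined by $s_{i} = gs_{i} = 0$ satisfies
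\begin{equation*}
h^{0}(Z_{i,g}, M^{d}) \leq C d^{n-2} \qquad \textrm{for all } d \geq d_{0}.
\end{equation*}
\end{enumerate}
\end{lemm}

\begin{proof}
Let $V$ be the affine space associated to $H^{0}(Y,M)$. For $g \neq 1$ let $\mathcal{Z}_{g} \subset Y \times V$ be the subscheme of pairs $(y,s)$ such that $s$ and $gs$ vanish at $y$. The fixed scheme $Y^{g}$ has dimension $\leq n-1$, since $Y$ is integral and the action is faithful. Over a geometric point of $Y^{g}$ the fiber of $\mathcal{Z}_{g}$ has codimension $1$ in $V$. Over any other geometric point $y$ it has codimension $2$, because $M$ separates $y$ from $g^{-1}y$. Thus $\dim \mathcal{Z}_{g} \leq \dim V + n - 2$, and the generic fiber of $\mathcal{Z}_{g} \to V$ has dimension $\leq n-2$. (When $n = 1$ it is empty.)

By generic flatness there is a dense open subset $V^{\circ} \subset V$ over which every $\mathcal{Z}_{g}$ is flat. The fibers of $\mathcal{Z}_{g}$ over $V^{\circ}$ have a common Hilbert polynomial, of degree $\leq n-2$. By relative Serre vanishing and base change there is a $d_{0}$ such that for $d \geq d_{0}$ the bundle $M^{d}$ has no higher cohomology on any of these fibers. So there is a constant $C$ for which (2) holds for every sequence in $V^{\circ}(k)$.

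Since $k$ is infinite, we can choose $s_{i} \in V^{\circ}(k)$ successively so that for every subset $J \subset \{1, \ldots, i-1\}$ the section $s_{i}$ does not vanish identically on any irreducible component of the common zero locus of $\{s_{j}\}_{j \in J}$. Then the common zero locus of any $r$ of the sections has dimension $\leq n-r$. This gives (1).
\end{proof}

\subsection{Function fields}

\begin{prop} \label{prop:key}
Let $k$ be an infinite field and let $L/K$ be a finite Galois extension of function fields over $k$. Let $R$ be the intersection of the rings $\cO_{w}$ over all non-free $w \in \Val(L/k)$. Then $L$ is the fraction field of $R$.
\end{prop}

\begin{proof}
Let $n$ be the dimension of $L$ and set $G = \Gal(L/K)$. If $n = 0$ then $R = L$, so we assume $n \geq 1$. Let $Y$ be the normalization in $L$ of some model of $K$. By pulling back a large power of an ample line bundle on that model, we obtain a very ample $G$-linearized line bundle $M$ on $Y$. Choose sections $s_{i}$ as in Lemma \ref{lemm:sections}.

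For $d \geq d_{0}$ set $m = nd+1$, and consider the restriction map
\begin{equation*}
H^{0}(Y, M^{d}) \longrightarrow \bigoplus_{i=1}^{m} \bigoplus_{g \neq 1} H^{0}(Z_{i,g}, M^{d}).
\end{equation*}
For large $d$ the dimension of the source is a polynomial in $d$ of degree $n$. The dimension of the target is at most $(nd+1) \cdot |G| \cdot Cd^{n-2}$, which is $O(d^{n-1})$. We fix $d$ so large that the kernel contains a non-zero section $c$. For every non-zero $x \in H^{0}(Y,M)$ define
\begin{equation} \label{eq:functions}
\varphi_{x} = \frac{c^{n} x}{s_{1} s_{2} \cdots s_{m}}.
\end{equation}
The numerator and the denominator are both sections of $M^{m}$, so $\varphi_{x} \in L$.

We claim that $\varphi_{x} \in R$. Let $w \in \Val(L/k)$ be fixed by some $g \neq 1$. For each $i \leq m$ the section $c$ lies in the ideal generated by $s_{i}$ and $gs_{i}$. By Lemma \ref{lemm:invariance} this gives
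\begin{equation*}
w(c) \geq \min \{ w(s_{i}), w(gs_{i}) \} = w(s_{i}).
\end{equation*}
At most $n$ of the $s_{i}$ vanish at the center of $w$, so at most $n$ of the values $w(s_{i})$ are non-zero. Therefore
\begin{equation*}
w(\varphi_{x}) \geq n \, w(c) - \sum_{i=1}^{m} w(s_{i}) \geq 0,
\end{equation*}
which proves the claim.

Finally, $R$ contains $k$, and the ratios $\varphi_{x}/\varphi_{x'} = x/x'$ generate $L$ over $k$ because $M$ is very ample.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Theorem \ref{theo:valuations}:]
Set $G = \Gal(L/K)$. We first reduce to the case when $K$ is finitely generated over its prime field. Fix $x \in K$ and write $L = K(\theta)$. Let $K_{0} \subset K$ be the subfield generated by $x$, by the coefficients of the minimal polynomial of $\theta$, and by the coefficients of polynomials expressing the conjugates of $\theta$ in terms of $\theta$. Then $L_{0} = K_{0}(\theta)$ is Galois over $K_{0}$ and restriction identifies its Galois group with $G$. A non-free valuation of $L$ restricts to a non-free valuation of $L_{0}$, so $\widetilde{H}(L_{0}/K_{0}) \subset \widetilde{H}(L/K)$. Thus the theorem for $L_{0}/K_{0}$ shows that $x$ lies in the fraction field of $H$.

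From now on $K$ is finitely generated. By Lemma \ref{lemm:norms} it suffices to show that $\widetilde{H}(L/K)$ has fraction field $L$.

\textbf{Case 1: $K$ has characteristic $0$.} Let $R$ be the ring of Proposition \ref{prop:key} for $k = \mathbb{Q}$, and let $\varphi \in R$. Suppose that $w \in \Val(L)$ is not free. Then $\cO_{w} \otimes \mathbb{Q}$ is a valuation ring of $L$ which contains $\mathbb{Q}$ and is preserved by the stabilizer of $w$. Hence it contains $\varphi$. This shows that the increasing open sets
\begin{equation*}
\{ w \in \Val(L) \mid N! \, \varphi \in \cO_{w} \}, \qquad N = 1, 2, \ldots
\end{equation*}
cover the compact set of non-free valuations. So $N! \, \varphi \in \widetilde{H}(L/K)$ for some $N$. We conclude that the fraction field of $\widetilde{H}(L/K)$ contains $R$, and thus equals $L$.

\textbf{Case 2: $K$ has positive characteristic.} Choose a prime $\ell$ which does not divide $|G|$. Inside an algebraic closure of $L$, let $k$ be the union of the extensions of the prime field whose degree is a power of $\ell$. Set $K' = Kk$ and $L' = Lk$. The extension $K'/K$ is Galois, and its group $\Delta$ is a pro-$\ell$ group. It follows that $\Gal(L'/K) = G \times \Delta$.

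The field $k$ is infinite, and it is algebraic over a finite field, so every valuation is trivial on it. By Proposition \ref{prop:key} the ring $R' = \widetilde{H}(L'/K')$ has fraction field $L'$. It is $\Delta$-stable because $\Delta$ commutes with $G$. By Lemma \ref{lemm:norms} the ring $R' \cap L$ has fraction field $L$.

It remains to check that $R' \cap L \subset \widetilde{H}(L/K)$. Let $w \in \Val(L)$ be fixed by some $g \neq 1$ and let $w'$ be an extension of $w$ to $L'$. Since $\Delta$ acts transitively on the extensions of $w$, some element $(g,\delta)$ fixes $w'$. The stabilizer of $w'$ is a closed subgroup of $G \times \Delta$. As $j \to \infty$ through integers satisfying $\ell^{j} \equiv 1 \bmod |G|$, the powers $(g,\delta)^{\ell^{j}}$ converge to $(g,1)$. Thus $(g,1)$ fixes $w'$. So $R' \subset \cO_{w'}$, and hence $R' \cap L \subset \cO_{w}$.
\end{proof}

\section{Constructing the models}

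Throughout this section $k$ is an arbitrary field and $L/K$ is a finite Galois extension of function fields of dimension $n \geq 2$ with group $G$.

\subsection{Moving a big divisor off the branch locus}

\begin{prop} \label{prop:bigdivisor}
Let $X_{0}$ be a model of $K$. There is a normal model $X_{1}$ of $K$, a birational morphism $X_{1} \to X_{0}$, and a morphism $\psi: X_{1} \to \bP^{N}$ such that:
\begin{enumerate}
\item $\psi$ is birational onto its image;
\item if $B$ is the branch locus of $L$ on $X_{1}$, then $\psi(B)$ is a finite set of closed points.
\end{enumerate}
In characteristic $0$ we may take $X_{1}$ to be smooth.
\end{prop}

\begin{proof}
By Theorem \ref{theo:valuations} there are elements $f_{1}, \ldots, f_{N} \in H$ which generate $K$ over $k$. The set
\begin{equation*}
\mathcal{P} = \{ w \in \Val(L/k) \mid f_{j} \notin \cO_{w} \textrm{ for some } j \}
\end{equation*}
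is compact and consists of free valuations. For $g \neq 1$ and $\theta \in L$, let $\Omega(g,\theta)$ be the open set of valuations $w$ such that exactly one of $\theta$ and $g\theta$ lies in $\cO_{w}$. A free valuation satisfies $g^{-1}\cO_{w} \neq \cO_{w}$, so for each $g \neq 1$ the sets $\Omega(g,\theta)$ cover $\mathcal{P}$. By compactness there is a finite $G$-stable subset $\Theta \subset L$ such that
\begin{equation} \label{eq:cover}
\mathcal{P} \subset \bigcup_{\theta \in \Theta} \Omega(g,\theta) \qquad \textrm{for every } g \neq 1.
\end{equation}

Let $Y_{0}$ be the normalization of $X_{0}$ in $L$. Let $Y_{1}$ be the normalization of the closure of the graph of the rational map
\begin{equation*}
\big( (1 : f_{1} : \cdots : f_{N}), (\theta)_{\theta \in \Theta} \big) : Y_{0} \dashrightarrow \bP^{N} \times (\bP^{1})^{\Theta}.
\end{equation*}
This map is equivariant when $G$ acts trivially on $\bP^{N}$ and permutes the other factors. So $G$ acts on $Y_{1}$. The quotient $X_{1} = Y_{1}/G$ is a normal model of $K$, and $Y_{1}$ is its normalization in $L$. The morphisms from $Y_{1}$ to $X_{0}$ and to $\bP^{N}$ are $G$-invariant, so they descend to $X_{1}$. Let $\psi: X_{1} \to \bP^{N}$ be the second one. It satisfies (1) because the $f_{j}$ generate $K$.

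Let $y \in Y_{1}$ be a point which maps to the hyperplane at infinity of $\bP^{N}$, and let $w \in \Val(L/k)$ be centered at $y$. Then $w \in \mathcal{P}$, since otherwise the image of $y$ would lie in the affine chart. Every $\theta \in \Theta$ defines a morphism $Y_{1} \to \bP^{1}$, so $\theta \in \cO_{w}$ if and only if $\theta \in \cO_{Y_{1},y}$. By \eqref{eq:cover}, no element $g \neq 1$ preserves the ring $\cO_{Y_{1},y}$. Thus $y$ has trivial stabilizer and $Y_{1} \to X_{1}$ is \'etale at $y$. We have shown that the closed set $\psi(B)$ is disjoint from a hyperplane, which proves (2).

In characteristic $0$ we replace $X_{1}$ by a projective resolution of singularities (\cite{Hir64}). By Section \ref{sect:branch} the new branch locus is contained in the preimage of the old one, so (2) still holds.
\end{proof}

\subsection{Contracting to a point}

The image of $\psi$ is not yet the model we want. The morphism $\psi$ may contract subvarieties which are disjoint from $B$, and this can create new singular points and new branch points. We avoid this by constructing our model inside a cone over $X_{1}$. Away from the vertex it will then admit a morphism to $X_{1}$.

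\begin{cons} \label{cons:cone}
Let $X_{1}$, $\psi$, and $B$ be as in Proposition \ref{prop:bigdivisor}, with $X_{1}$ smooth in characteristic $0$. Let $\pi_{1}: Y_{1} \to X_{1}$ be the normalization in $L$ and set $D = \psi^{*}\cO(1)$.

\begin{enumerate}
\item Choose a very ample line bundle $A$ on $X_{1}$ and an effective ample Cartier divisor $E_{0}$ whose support contains $B$. Since $\psi$ is birational onto its image, the sheaf $\psi_{*}(A^{-1}(-E_{0}))$ is non-zero, and so a large twist of it has a non-zero section. Thus for some $a > 0$ there is a non-zero section
\begin{equation*}
e \in H^{0}(X_{1}, D^{a} \otimes A^{-1})
\end{equation*}
whose divisor $E$ satisfies $E \geq E_{0}$.

\item Set $F = \pi_{1}^{-1}(\Supp \, E)$. The divisor $\pi_{1}^{*}E_{0}$ is ample on a normal projective variety of dimension $\geq 2$, so it has connected support. (See \cite[III.7.9]{Har77}; the proof is valid over any field.) It meets every irreducible component of $F$, since these have dimension $n-1 \geq 1$. Hence $F$ is connected. Choose a finite set $T \subset F$ of closed points which meets every irreducible component of $F$ and every non-empty intersection of two components.

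\item By prime avoidance there is a homogeneous form of positive degree on $\bP^{N}$ which vanishes at no point of the finite set $\psi(B) \cup \psi(\pi_{1}(T))$. After replacing this form by a power and replacing $(a,A,e)$ by $(ab, A^{b}, e^{b})$ for some $b > 0$, we may assume that its degree is $a$. Pulling it back, we obtain a section
\begin{equation*}
u \in H^{0}(X_{1}, D^{a})
\end{equation*}
which vanishes nowhere on $B \cup \pi_{1}(T)$. This is an open condition on $u$, since $B$ is proper. In characteristic $0$ we take $u$ to be a general section of $D^{a}$.

\item Let $P \to X_{1}$ be the $\bP^{1}$-bundle which compactifies the total space $\Tot(A)$. It has homogeneous fiber coordinates $z_{0} \in H^{0}(P, \cO_{P}(1))$ and $z_{1} \in H^{0}(P, \cO_{P}(1) \otimes A)$. Here $\Tot(A) = \{ z_{0} \neq 0 \}$, and $z = z_{1}/z_{0}$ is the tautological section of $A$. We define the Cartier divisor
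\begin{equation*}
W = \{ u z_{0} = e z_{1} \} \subset P.
\end{equation*}

\item Let $x_{0}, \ldots, x_{r}$ be a basis of $H^{0}(X_{1}, A)$. The morphism
\begin{equation*}
\rho = (z_{1} : z_{0}x_{0} : \cdots : z_{0}x_{r}) : P \to \bP^{r+1}
\end{equation*}
maps $P$ onto the projective cone over $X_{1}$. The preimage of the vertex $o$ is the section $\{ z_{0} = 0 \}$, and $\rho$ maps $\Tot(A)$ isomorphically onto the complement of $o$ in the cone.
\end{enumerate}
\end{cons}

\begin{lemm} \label{lemm:connected}
The divisor $W$ is irreducible, and $W_{\mathrm{red}}$ is a model of $K$. If $\widehat{Y}$ is the normalization of $W_{\mathrm{red}}$ in $L$, then the preimage $\widehat{F} \subset \widehat{Y}$ of $\{ z_{0} = 0 \}$ is non-empty and connected.
\end{lemm}

\begin{proof}
Let $Z \subset X_{1}$ be the common zero locus of $u$ and $e$. Every component of $E$ contains a point of $\pi_{1}(T)$, so $\dim Z \leq n-2$. Over $X_{1} \setminus Z$ the divisor $W$ is a section of $P$. The part of $W$ over $Z$ has dimension $\leq n-1$, whereas $W$ has pure dimension $n$. This proves the first statement.

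The intersection $W \cap \{ z_{0} = 0 \}$ projects isomorphically onto $E$. Hence $\widehat{F}$ is finite over $\Supp \, E$, and the part of $\widehat{F}$ over $Z$ has dimension $\leq n-2$. On the other hand $\widehat{F}$ is the support of a Cartier divisor, so it has pure dimension $n-1$. It follows that the part of $\widehat{F}$ over $X_{1} \setminus Z$ is dense in $\widehat{F}$.

Over $X_{1} \setminus Z$ the varieties $\widehat{Y}$ and $Y_{1}$ coincide, and this part of $\widehat{F}$ is identified with $F \setminus \pi_{1}^{-1}(Z)$. This open subset of $F$ contains $T$. So it meets each component of $F$ in a non-empty irreducible set, and two of these sets meet whenever the corresponding components do. Since $F$ is connected, so is $F \setminus \pi_{1}^{-1}(Z)$. Therefore its closure $\widehat{F}$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}:]
If a model $X$ has the required properties for the Galois closure of $L/K$, then it has them for $L$. So we may assume that $L/K$ is Galois, and we apply Proposition \ref{prop:bigdivisor} and Construction \ref{cons:cone}.

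Let $\widehat{X}$ be the normalization of $W_{\mathrm{red}}$ and let
\begin{equation*}
\widehat{X} \longrightarrow X \longrightarrow \bP^{r+1}
\end{equation*}
be the Stein factorization of the morphism induced by $\rho$. This morphism is finite over $\bP^{r+1} \setminus \{o\}$, so $\widehat{X} \to X$ is an isomorphism over this open set. Since $e \neq 0$, the divisor $W$ is not contained in $\{ z_{0} = 0 \}$. Thus $X$ is a normal model of $K$. Let $\pi: Y \to X$ be its normalization in $L$.

The preimage of $o$ in $Y$ is finite. It is also the image of $\widehat{F}$ under the surjective morphism $\widehat{Y} \to Y$. By Lemma \ref{lemm:connected} it consists of one point $q$. Hence the preimage of $o$ in $X$ is the single point $p = \pi(q)$. This proves (2).

By construction $X \setminus \{p\}$ is the normalization of the reduced scheme underlying
\begin{equation*}
W^{\circ} = \{ u = ez \} \subset \Tot(A).
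\end{equation*}
At every point of $B$ the section $e$ vanishes and the section $u$ does not. So $W^{\circ}$ has no points over $B$, and the projection gives a birational morphism
\begin{equation*}
X \setminus \{p\} \longrightarrow X_{1} \setminus B.
\end{equation*}
By Section \ref{sect:branch} this proves (1). Composing with $X_{1} \to X_{0}$ gives the last assertion of the theorem.

Finally, suppose that $k$ has characteristic $0$, so that $\Tot(A)$ is smooth. As $u$ varies, the hypersurfaces $W^{\circ}$ form a family
\begin{equation*}
\mathcal{W} \subset H^{0}(X_{1}, D^{a}) \times \Tot(A).
\end{equation*}
Since $D^{a}$ is globally generated, $\mathcal{W} \to \Tot(A)$ is a bundle of affine spaces. Hence $\mathcal{W}$ is smooth. By generic smoothness $W^{\circ}$ is smooth for our general choice of $u$. Thus $X \setminus \{p\} = W^{\circ}$ is smooth, and so is its \'etale cover $Y \setminus \{q\}$. This proves (3).
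\end{proof}

\section{Examples} \label{sect:examples}

In this section we show that our main theorems are sharp in several respects. We work over $\mathbb{C}$.

\subsection{The singular point}

The first example adapts the obstruction of \cite{Abh56} to every dimension.

\begin{exam} \label{exam:abhyankar}
Let $C$ be the smooth projective curve of genus $2$ with affine equation $y^{5} = x(x-1)$. Let $\sigma$ be the automorphism which multiplies $y$ by a primitive fifth root of unity. It fixes the point $c_{0} = (0,0)$, at which $y$ is a local parameter. For $n \geq 2$ let a generator of $G = \mathbb{Z}/5\mathbb{Z}$ act on $C^{n}$ by $(\sigma, \sigma^{2}, \mathrm{id}, \ldots, \mathrm{id})$. Set $L = \mathbb{C}(C^{n})$ and $K = L^{G}$.

Let $X$ be a normal model of $K$ and let $\pi: Y \to X$ be its normalization in $L$. We claim that if the birational map $Y \dashrightarrow C^{n}$ is a morphism, then $\Sing(X) \cup \pi(\Sing(Y))$ is non-empty of dimension $n-2$.

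Suppose otherwise. The projection from $Y$ to the last $n-2$ factors of $C^{n}$ descends to $X$, and its general fiber misses the singular loci. So a general fiber $S$ of $Y \to C^{n-2}$ is a smooth projective surface, the quotient $S/G$ is smooth, and there is an equivariant birational morphism $S \to C \times C$. This morphism is a composition of blow-ups of orbits.

Call a fixed point unbalanced if its tangent weights $(\alpha,\beta)$ in $\mathbb{Z}/5\mathbb{Z}$ are non-zero and distinct. The point $(c_{0},c_{0})$ is unbalanced. Blowing up an unbalanced point creates fixed points with weights $(\alpha, \beta-\alpha)$ and $(\alpha-\beta, \beta)$. One of them is unbalanced, since $\beta = 2\alpha$ and $\alpha = 2\beta$ together would give $3\alpha = 0$. Thus $S$ has an isolated fixed point. By purity of the branch locus $S/G$ is singular, a contradiction.

The curve $C$ embeds in its Jacobian, so $Y \dashrightarrow C^{n}$ is a morphism whenever $Y$ is smooth. More generally this holds whenever $Y$ has rational singularities (\cite[Lemma 8.1]{Kaw85}). We draw two conclusions:
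\begin{itemize}
\item For every $n \geq 2$, the varieties $X$ and $Y$ cannot both be smooth.
\item For $n \geq 3$, the point $q$ of Theorem \ref{theo:main} cannot be a rational singularity.
\end{itemize}
\end{exam}

\subsection{The branch point}

\begin{exam}
Let $K = \mathbb{C}(x_{1}, \ldots, x_{n})$ and let $L \neq K$. A resolution of any model of $K$ is simply connected. So the branch locus of $L$ is non-empty on every normal model. By the purity theorems (\cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}) the point $p$ of Theorem \ref{theo:main} is singular, and for $n \geq 3$ it is not a complete intersection singularity.
\end{exam}

\begin{exam}
Theorem \ref{theo:main} fails in dimension $1$. Indeed, the only normal model of $\mathbb{C}(x)$ is $\bP^{1}$, and every non-trivial cover of $\bP^{1}$ has at least two branch points.

It also fails for infinite extensions. Let $f \in K$ be non-constant and let $\ell$ be a prime. On any normal model $X$ there is a prime divisor along which $f$ has non-zero order. For large $j$ the extension $K(f^{1/\ell^{j}})$ ramifies along this divisor. So no single model works for all $j$.
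\end{exam}

\subsection{The ring $H$}

\begin{exam} \label{exam:prufer}
Let $K = \mathbb{C}(x,y)$ and $L = K(\sqrt{x})$. Let $v_{0}$ be the order of vanishing along $x = 0$, whose residue field is $\mathbb{C}(y)$. The composite of $v_{0}$ with any valuation in $\Val(\mathbb{C}(y)/\mathbb{C})$ ramifies in $L$. Thus the image of $H$ in $\mathbb{C}(y)$ has no poles, and so it is contained in $\mathbb{C}$. It follows that $\cO_{v_{0}}$ is not a localization of $H$. Hence $H$ is not a Pr\"ufer domain.
\end{exam}

\section{Discriminant avoidance}

In this section $k$ is algebraically closed of characteristic $0$. We will use the following theorem to pass from linear algebraic groups to finite groups.

\begin{theo}[\cite{CGR06} Theorem 1.1] \label{theo:cgr}
Let $\Gamma$ be a linear algebraic group over $k$. There is a finite subgroup $S \subset \Gamma$ such that $H^{1}(K,S) \to H^{1}(K,\Gamma)$ is surjective for every field $K$ containing $k$.
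\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:torsors}:]
(1) By Theorem \ref{theo:cgr} there is a finite Galois extension $L/K$ with group $G$ and a homomorphism $G \to \Gamma$ such that $\mathcal{T}$ is induced from the $G$-torsor $\mathrm{Spec}\, L$. Apply Theorem \ref{theo:main} to $L/K$. Then $Y \setminus \{q\} \to X \setminus \{p\}$ is a $G$-torsor over a smooth base, and the induced $\Gamma$-torsor extends $\mathcal{T}$.

(2) Embed $X$ in a projective space and choose a general pencil of hyperplanes, defined by a function $t \in K$. Its base locus has codimension $2$ in $X$ and does not contain $p$. By Bertini's theorem a general member of the pencil is a smooth connected subvariety of $X \setminus \{p\}$. So the generic member is a smooth projective geometrically connected variety over $k(t)$. It has function field $K$ and admits a morphism to $X \setminus \{p\}$. The pullback of the torsor constructed in (1) is the desired extension.
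\end{proof}

Applying Theorem \ref{theo:torsors} to $\Gamma = \PGL_{r}$ gives the following.

\begin{coro}
Let $K$ be a function field of dimension $\geq 2$ over $k$. Every central simple algebra over $K$ extends to an Azumaya algebra on a smooth variety which is the complement of one point in a normal model of $K$. Moreover, every class in the Brauer group of $K$ is unramified over $k(t)$ for some transcendental element $t \in K$.
\end{coro}

\end{document}
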